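\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ordiam}{\overrightarrow{\operatorname{diam}}}

\title{A short proof of the Cochran--Wang bound on oriented diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cochran and Wang proved that, for every $\epsilon>0$, a bridgeless graph of large order $n$ and minimum degree $\delta\geq 3$ has an orientation of diameter at most $(3+\epsilon)\frac{n}{\delta-2}+C(\epsilon)$. Ai, Chen and Feng recently obtained the sharper bound $\frac{3n}{\delta+1}+10^{17}$. Both proofs are long. We give a short proof of the theorem of Cochran and Wang that uses no outside result except Menger's theorem. It holds for every $n$ and gives $\delta-1$ in place of $\delta-2$.
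\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, while multigraphs may have parallel edges. We call a graph or multigraph \textit{bridgeless} if it is connected and stays connected when any one edge is deleted. In a graph or digraph $D$, we write $d_D(u,v)$ for the length of a shortest (directed) path from $u$ to $v$, and $\diam(D)$ for the largest such distance. If $H$ is a subgraph of $G$, oriented or not, then $d_G(v,H)$ is the distance in $G$ from $v$ to $V(H)$, and $N[H]=\{v\in V(G): d_G(v,H)\leq 1\}$.

By a theorem of Robbins~\cite{Robbins}, the edges of a bridgeless graph $G$ can be directed so as to form a strongly connected digraph. The least diameter of such a digraph is the \textit{oriented diameter} $\ordiam(G)$. Chv\'atal and Thomassen~\cite{CT} bounded it by a quadratic function of the diameter of $G$.

Our subject is its dependence on the order $n$ and the minimum degree $\delta$. For the undirected diameter, Erd\H{o}s, Pach, Pollack and Tuza~\cite{EPPT} obtained the bound $\frac{3n}{\delta+1}+O(1)$. Bau and Dankelmann~\cite{BD} proved that $\ordiam(G)\leq \frac{11n}{\delta+1}+9$, showed that the coefficient $11$ cannot be replaced by anything below $3$, and asked for the best coefficient. Surmacs~\cite{Surmacs} lowered it to $7$ and Cochran~\cite{Cochran} to $6+\epsilon$. Cochran and Wang then answered the question asymptotically.

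\begin{theorem}[Cochran and Wang~\cite{CW}]\label{thm:CW}
For each $\epsilon>0$ there is a constant $C(\epsilon)$ such that all bridgeless graphs $G$ of sufficiently large order $n$ and minimum degree $\delta\geq 3$ satisfy $\ordiam(G)\leq (3+\epsilon)\frac{n}{\delta-2}+C(\epsilon)$.
\end{theorem}

They also conjectured the bound $\frac{3n}{\delta+1}+O(1)$, which Ai, Chen and Feng~\cite{ACF} have now proved with additive constant $10^{17}$. The proof in~\cite{CW} rests on several long case analyses. The one in~\cite{ACF} involves minimum-cost flow potentials, reductions of chains of cliques, random orientations, and separate arguments for small $\delta$. This note gives a short proof of the following statement, which contains Theorem~\ref{thm:CW}.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$. If $G$ is a bridgeless graph of order $n$ and minimum degree $\delta\geq 2$, then
\[
\ordiam(G)\leq (3+\epsilon)\frac{n}{\delta-1}+18\lceil 100/\epsilon\rceil^2 .
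\]
\end{theorem}

The denominator $\delta-1$ was anticipated in~\cite{CW}. We do not recover the full theorem of~\cite{ACF}; the contribution here is the simplicity of the proof.

The overall plan is that of~\cite{Cochran,CW}: enlarge a strongly oriented subgraph until every vertex is near it, and then extend the orientation. As in~\cite{CW}, each enlargement consists of a path to a distant vertex, a path back, and short connections between the two. As in~\cite{ACF}, we take the two paths edge-disjoint and of minimum total length, and we charge the growth of the diameter to the growth of the closed neighborhood. Our Lemma~\ref{lem:main} is a weaker form of the enlargement step of~\cite{ACF}.

The saving comes from the choice of the connections. We take any maximal family of disjoint, non-crossing connections and direct them alternately, without regard to how they meet the two paths. In the resulting ladder, one can travel between any two vertices using only one of the paths, the part of the other path that is far from it, and a bounded number of further vertices. The neighborhood count of~\cite{EPPT} then applies directly.

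\section{Main Lemma}\label{sec:lemma}

From now on, $G$ is a bridgeless graph of order $n$ and minimum degree $\delta\geq 2$. A \textit{core} of a graph or multigraph is a strongly connected orientation of a nonempty subgraph; a single vertex is a core.

For a core $H$ of $G$, let $G/H$ be the multigraph obtained by identifying $V(H)$ to one vertex $s$, deleting loops and keeping parallel edges. It is bridgeless, since its edge cuts are edge cuts of $G$. If $D$ is a core of $G/H$ containing $s$, then $H$ and the arcs of $D$, read as arcs on $V(G)$, form a core $H+D$ of $G$. A shortest path in $D$ visits $s$ at most once, and this visit can be replaced by a shortest path in $H$. Hence
\begin{equation}\label{eq:lift}
\diam(H+D)\leq \diam(H)+\diam(D).
\end{equation}

\begin{lemma}\label{lem:main}
Let $H$ be a core of $G$ and let $t\in V(G)\setminus V(H)$. Then some core $H'\supseteq H$ contains $t$ and satisfies
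\[
\diam(H')\leq \diam(H)+\frac{3m}{\delta-1}+100, \qquad\text{where } m=|N[H']\setminus N[H]|.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=G/H$. Since $\Gamma$ is bridgeless, Menger's theorem gives two edge-disjoint $s$--$t$ paths $P$ and $Q$ in $\Gamma$. Choose them with minimum total length, and order the vertices of each from $s$ to $t$. By minimality,
\begin{equation}\label{eq:geo}
\text{$P$ is a shortest path in $\Gamma-E(Q)$, and $Q$ is a shortest path in $\Gamma-E(P)$.}
\end{equation}
Let $P^*$ be the set of vertices of $P$ at distance at least $3$ from $Q$ in $\Gamma$. Likewise, let $Q^*$ be the set of vertices of $Q$ at distance at least $3$ from $P$.

A \textit{link} is a path of length $0$, $1$ or $2$ in $\Gamma-E(P)-E(Q)$ from a vertex of $P$, its \textit{$P$-end}, to a vertex of $Q$, its \textit{$Q$-end}. Two links are \textit{parallel} if they are vertex-disjoint and their $P$-ends occur on $P$ in the same order as their $Q$-ends occur on $Q$. Fix a maximal family of pairwise parallel links that includes the one-vertex links $s$ and $t$. List it in order as $R_0=s,R_1,\dots,R_k=t$, and put $R_i=s$ for $i<0$ and $R_i=t$ for $i>k$. Let $a_i$ be the $P$-end and $b_i$ the $Q$-end of $R_i$.

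\begin{claim}\label{cl:near}
For every $i$, the subpath $b_iQb_{i+1}$ has at most $14$ vertices outside $Q^*$, and the subpath $a_iPa_{i+1}$ has at most $14$ vertices outside $P^*$.
\end{claim}

\begin{proof}
By symmetry, it suffices to show that every $q\in V(Q)\setminus Q^*$ satisfies $d_Q(q,b_j)\leq 6$ for some $j$. Take a shortest path in $\Gamma$ from $q$ to $V(P)$. It has length at most $2$ and uses no edge of $P$. Let $b$ be its last vertex on $Q$ and let $a$ be its end on $P$. Then $d_Q(q,b)\leq 2$ by~\eqref{eq:geo}, and the part between $a$ and $b$ is a link $R$. By maximality, $R$ is not parallel to some $R_j$. We show that $d_Q(b,b_j)\leq 4$.

If $R$ meets $R_j$, then $b$ and $b_j$ are at distance at most $4$ in $\Gamma-E(P)$, and~\eqref{eq:geo} applies. Otherwise the two links are disjoint and their ends occur in opposite orders. Say that $a$ precedes $a_j$ on $P$ and $b_j$ precedes $b$ on $Q$; the other order is symmetric. Then
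\[
sPaRbQt \qquad\text{and}\qquad sQb_jR_ja_jPt
\]
are edge-disjoint $s$--$t$ walks, so their total length is at least that of $P$ and $Q$. They omit $b_jQb$ and use at most four edges outside $P\cup Q$. Thus $d_Q(b,b_j)\leq 4$.
\end{proof}

Direct $P$ from $s$ to $t$ and $Q$ from $t$ to $s$. Direct $R_i$ from $b_i$ to $a_i$ if $i$ is even, and from $a_i$ to $b_i$ if $i$ is odd. These paths are edge-disjoint, so their union $D$ is an oriented subgraph of $\Gamma$; see Figure~\ref{fig:ladder}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=latex, xscale=1.5, v/.style={circle, fill, inner sep=1.4pt}]
\draw[line width=6pt, gray!30] (2,-0.7) rectangle (5,0.7);
\node[v, label=left:$s$] (s) at (0,0) {};
\node[v, label=right:$t$] (t) at (7,0) {};
\foreach \i in {1,...,6} {
  \node[v, label=above:$a_{\i}$] (a\i) at (\i,0.7) {};
  \node[v, label=below:$b_{\i}$] (b\i) at (\i,-0.7) {};
}
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/6} {
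  \draw[->] (a\i) -- (a\j);
  \draw[->] (b\j) -- (b\i);
}
\draw[->] (s) -- node[above] {$P$} (a1);
\draw[->] (a6) -- (t);
\draw[->] (t) -- (b6);
\draw[->] (b1) -- node[below] {$Q$} (s);
\foreach \i in {1,3,5} {\draw[->] (a\i) -- (b\i);}
\foreach \i in {2,4,6} {\draw[->] (b\i) -- (a\i);}
\end{tikzpicture}
\caption{The digraph $D$, with the closed walk $C_2$ shaded. Arrows stand for directed paths. The paths $P$ and $Q$ may share vertices, and a link may be a single vertex.}
\label{fig:ladder}
\end{figure}

\begin{claim}\label{cl:route}
$D$ is a core of $\Gamma$, and $\diam(D)\leq \max\{|V(P)|+|Q^*|,\ |V(Q)|+|P^*|\}+88$.
\end{claim}

\begin{proof}
For each even integer $i$, consider the directed closed walk
\[
C_i=a_i\,P\,a_{i+3}\,R_{i+3}\,b_{i+3}\,Q\,b_i\,R_i\,a_i .
\]
These walks cover $D$. A link has at most one inner vertex, so by Claim~\ref{cl:near} each $C_i$ has at most $3\cdot 14+2=44$ vertices outside $V(P)\cup Q^*$, and at most $44$ outside $V(Q)\cup P^*$.

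Let $x\in V(C_i)$ and $y\in V(C_j)$. If $i\leq j$, then $P$ leads from $a_i$ to $a_j$. Hence $C_i\cup P\cup C_j$ contains a directed path from $x$ to $y$, and this path has at most $|V(P)|+|Q^*|+88$ vertices. If $i>j$, then $Q$ leads from $b_i$ to $b_j$, and we use $C_i\cup Q\cup C_j$ instead.
\end{proof}

Set $H'=H+D$ and $m=|N[H']\setminus N[H]|$.

\begin{claim}\label{cl:count}
Both $|V(P)|+|Q^*|$ and $|V(Q)|+|P^*|$ are at most $\frac{3m}{\delta-1}+6$.
\end{claim}

\begin{proof}
By symmetry we treat only the first sum. Let $X$ be the set of vertices $v$ of $P$ with $d_P(s,v)\geq 3$. For $v\in X$, let $B(v)$ be the closed neighborhood of $v$ in $\Gamma-E(Q)$. For $v\in Q^*$, let $B(v)$ be its closed neighborhood in $\Gamma-E(P)$.

By~\eqref{eq:geo} and the definition of $Q^*$, no set $B(v)$ contains $s$, and the only neighbor of $s$ that can lie in one is the second vertex of $Q$. So the sets $B(v)$ together contain at most $m+1$ vertices. Moreover $|B(v)|\geq \delta-1$, because $G$ is simple and at most two edges at $v$ were deleted.

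If $u\in X$ and $v\in Q^*$, then $B(u)\cap B(v)=\emptyset$, as $d_\Gamma(u,v)\geq 3$. If $u,v$ are both in $X$ or both in $Q^*$, and $B(u)$ meets $B(v)$, then by~\eqref{eq:geo} they are at distance at most $2$ along their path. Thus no vertex lies in more than three of the sets, and
\[
(\delta-1)(|X|+|Q^*|)\leq 3(m+1).
\]
The claim follows, since $|V(P)|\leq |X|+3$ and $\delta\geq 2$.
\end{proof}

Claims~\ref{cl:route} and~\ref{cl:count} give $\diam(D)\leq \frac{3m}{\delta-1}+94$, and~\eqref{eq:lift} finishes the proof of the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We still need to extend a core that is near every vertex. The following lemma is known: it is the inductive step in the radius theorem of Chv\'atal and Thomassen~\cite{CT} and in Cochran's extension lemma~\cite{Cochran}. We include a proof for completeness. The two-coloring in it is a standard device when $r=1$; see, for example,~\cite{KLW}.

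\begin{lemma}\label{lem:extension}
Let $r\geq 1$, and let $H$ be a core of $G$ with $d_G(v,H)\leq r$ for all $v\in V(G)$. Then some core $H'\supseteq H$ contains $N[H]$ and satisfies $\diam(H')\leq \diam(H)+4r$.
\end{lemma}

\begin{proof}
Let $T$ be a breadth-first search tree of $G/H$ rooted at $s$. It has depth at most $r$, and each neighbor $v$ of $s$ is the root of a component $T_v$ of $T-s$. Color each component red or blue so as to maximize the number of edges of $G/H$ between components of different colors. If a component is adjacent to another component, then it is adjacent to one of the opposite color, since otherwise we could recolor it. If it is adjacent to no other component, then it has a second edge to $s$, since $G/H$ is bridgeless. So for each $v$ we can choose an edge $e_v\notin E(T)$ that joins $T_v$ to $s$ or to a component of the opposite color.

If $T_v$ is red, direct $T_v$ and its tree edge to $s$ away from $s$, and direct $e_v$ out of $T_v$. If $T_v$ is blue, use the opposite directions. No conflict arises, as an edge chosen by two components is directed from red to blue by both. The unique cycle in $T+e_v$ is now a directed cycle through $s$ and $v$ of length at most $2r+1$. The union $D$ of $s$ and these cycles is therefore a core of $G/H$ with $\diam(D)\leq 4r$. By~\eqref{eq:lift}, we may take $H'=H+D$.
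\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=\lceil 100/\epsilon\rceil$. Choose a core $H$ of $G$ with as many vertices as possible subject to
\begin{equation}\label{eq:invariant}
\diam(H)\leq (3+\epsilon)\frac{|N[H]|}{\delta-1}.
\end{equation}
Such a core exists, because a single vertex satisfies~\eqref{eq:invariant}.

Suppose that $d_G(t,H)\geq 3K$ for some vertex $t$, and take $H'$ and $m$ from Lemma~\ref{lem:main}. Since $H'$ is connected and contains both $H$ and $t$, it has a vertex at each of the distances $3,6,\dots,3K$ from $H$ in $G$. The closed neighborhoods of these $K$ vertices are pairwise disjoint and avoid $N[H]$. Hence $m\geq K(\delta+1)$, and so $100\leq \epsilon K\leq \frac{\epsilon m}{\delta-1}$. It follows that
\[
\diam(H')\leq \diam(H)+(3+\epsilon)\frac{m}{\delta-1}\leq (3+\epsilon)\frac{|N[H']|}{\delta-1},
\]
contrary to the choice of $H$.

Thus every vertex is within distance $3K-1$ of $H$. Apply Lemma~\ref{lem:extension} successively with $r=3K-1,3K-2,\dots,1$. After the step with parameter $r$, every vertex is within distance $r-1$ of the new core, so the last core spans $G$. Directing the remaining edges arbitrarily, we obtain
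\[
\ordiam(G)\leq \diam(H)+\sum_{r=1}^{3K-1}4r\leq (3+\epsilon)\frac{n}{\delta-1}+18K^2. \qedhere
\]
\end{proof}

\end{document}
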